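# Composition series for the Galois representations of GKZ-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A GKZ-system with rational parameter $\beta$ has a $p$-adic Galois representation at each algebraic point. We prove that, for every point with nonzero coordinates and every $p$, this representation is zero or irreducible once $\beta$ avoids finitely many families of hyperplanes. More generally, we consider Kummer twists of perverse sheaves of geometric origin on a torus. For characters of arbitrary order outside finitely many proper subgroups, the Zariski closure of the Galois image contains the derived group of the connected convolution Tannaka group. It follows that Tate classes in Kummer covers jump only along finitely many torsion cosets.

## 1. Introduction

### 1.1. GKZ-systems and their Galois representations

Let $A$ be an integer matrix whose columns $a_1,\dots,a_N$ generate $\mathbb Z^n$ and lie on an affine hyperplane missing the origin. The GKZ-system $M_A(\beta)$ is irreducible exactly when $\beta$ is nonresonant, meaning that certain finitely many integral linear forms take no integer value at $\beta$ ([GKZ], [SW], [Fa, Theorem 1.8]). Fang [Fa] studies its composition series, and those of the associated perverse sheaves, in the resonant case.

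For rational $\beta$ the same question can be asked of each fibre. Fix a prime $p$ and a number field $K$, and put $T=\mathbb G_m^n$. Given $\beta\in\mathbb Q^n$, let $m$ denote its order modulo $\mathbb Z^n$, and let $\mathcal L_\beta$ be the Kummer $\overline{\mathbb Q}_p$-sheaf of $t^\beta$. For $x\in(K^*)^N$, set
$$Y_x=\Big\{t\in T:\sum_j x_jt^{a_j}=1\Big\},\qquad V_p(\beta,x)=H^{n-1}(Y_{x,\bar K},\mathcal L_\beta).$$
This is a representation of $G_{K(\mu_m)}$. It is the étale counterpart of the Euler integrals solving the GKZ-system. Hilbert's irreducibility theorem controls it only for $x$ outside a thin set depending on $\beta$, and gives no information at a prescribed point.

**Definition 1.1.** A statement holds for *general* $\beta$ if there are finitely many nonzero $h_i\in\mathbb Z^n$ such that it holds for all $\beta\in\mathbb Q^n$ with $h_i\cdot\beta\notin\mathbb Z$ for every $i$. A sequence $(\beta_\nu)$ is *generic* if, for each $h\neq0$, we have $h\cdot\beta_\nu\notin\mathbb Z$ for large $\nu$.

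A statement that does not hold for general $\beta$ fails along some generic sequence.

**Theorem 1.2.** *Let $p$ be any prime and $x\in(K^*)^N$ any point. For general $\beta$, the representation $V_p(\beta,x)$ is zero or is irreducible under every open subgroup of $G_{K(\mu_m)}$.*

The point $x$ may be degenerate, and the denominator of $\beta$ is unrestricted.

### 1.2. Perverse sheaves on tori

Let $X$ be smooth over $K$ and $f\colon X\to T$ projective. Put $P_f=\bigoplus_i{}^pH^i(Rf_*\overline{\mathbb Q}_p)$, a semisimple perverse sheaf on $T_{\bar K}$. A Galois-stable subquotient $P$ of some $P_f$, or a Tate twist of one, is called *geometric*. Write
$$H(P,\beta)=H^0(T_{\bar K},P\otimes\mathcal L_\beta).$$

We recall some facts from [GL] and [Kr]. A perverse sheaf is *negligible* if its Euler characteristic is zero, and *punctual* if its support is finite. Modulo negligible objects, perverse sheaves form a Tannakian category under convolution $*$, with dual denoted $P^\vee$. Cohomology twisted by the generic character is concentrated in degree $0$ and is a fibre functor. Let $G$ be the Tannaka group of $P$. It is reductive, and we let $S$ be the derived group of $G^\circ$.

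The group $G$ is the stabilizer of finitely many tensors. By Laurent's theorem [La], $e^{2\pi i\beta}$ avoids any given proper Zariski closed set for general $\beta$. Specializing the tensors therefore gives, for general $\beta$, copies
$$S_\beta\subset G_\beta\subset \mathrm{GL}(H(P,\beta))$$
of $S$ and $G$. The Galois group normalizes both.

**Theorem 1.3.** *Let $p$ be any prime and $P$ geometric. For general $\beta$, the Zariski closure of the image of $G_{K(\mu_m)}$ in $\mathrm{GL}(H(P,\beta))$ contains $S_\beta$.*

Pushing forward by a power map $[k]\colon T\to T$ makes $G$ connected (Lemma 2.1), and it only replaces $\beta$ by $\beta/k$.

**Corollary 1.4.** *Suppose $G$ is connected. Take a Galois-stable filtration of $P$ whose quotients have no proper nonzero subobject stable under an open subgroup of $G_K$. For general $\beta$, it induces a composition series of $H(P,\beta)$ for every open subgroup of $G_{K(\mu_m)}$, once zero quotients are deleted.*

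### 1.3. Tate classes

A *Tate class* is a vector fixed by an open subgroup of the Galois group. A *torsion coset* is the image in $(\mathbb Q/\mathbb Z)^n$ of an affine subspace of $\mathbb Q^n$.

**Theorem 1.5.** *(1) If $P$ is geometric and $\beta$ is general, every Tate class in $H(P,\beta)$ comes from the punctual part of $P$.*

*(2) Let $X$ be smooth over $K$, and let $f\colon X\to T$ be any morphism. Let $\tau(\beta)$ be the dimension of the space of Tate classes in $H^{2i}(X_{\bar K},f^*\mathcal L_\beta)(i)$. Then each level set of $\tau$ is a finite Boolean combination of torsion cosets.*

**Remark 1.6.** Over finite fields, Katz [Ka] and Forey, Fresán and Kowalski [FFK] show that the Tannaka group governs Frobenius on average over characters. Lawrence and Sawin [LS], and Ji [Ji] for tori, obtain large *geometric* monodromy when the subvariety moves in a family. In Theorem 1.3 the variety is fixed and each character is treated individually.

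For divisors on elliptic surfaces, Ellenberg [El] bounded ranks in $p$-power towers under a hypothesis on the Galois image, and [MW] bounds them in all Kummer towers. Theorem 1.5 concerns Tate classes in every codimension. Our exceptional sets are not effective and may depend on $p$.

Several ideas in the proof come from elsewhere. Averaging Hodge weights over embeddings is taken from Lawrence and Venkatesh [LV]. The variation of Frobenius with $\beta$ is Dwork's Boyarsky principle [Dw]. The argument with atoms adapts Furstenberg's treatment of stationary measures [Fu]. Coleman's work on Fermat curves [Co] suggested the use of inertia when $p\mid m$.

Section 2 describes the de Rham realization. Section 3 proves the main local result, that a Galois subrepresentation is almost always in general position with respect to the Hodge filtration. Section 4 derives the theorems from it.

## 2. Mellin transforms and Hodge filtrations

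In §2.1 we pass to difference modules, in §2.2 we show that Hodge types vary with $\beta$, and in §2.3 we compare with Galois representations. We enlarge $K$ whenever convenient.

### 2.1. Difference modules

Choose a smooth projective compactification $\bar X$ of $X$ with normal crossing boundary $D=\bigcup D_i$. Let $v_i\in\mathbb Z^n$ record the orders of $t_1,\dots,t_n$ along $D_i$. Since $f$ is proper, $v_i\ne0$. Put
$$\omega_\beta=\sum_j\beta_j\frac{dt_j}{t_j},\qquad H_\beta=H^*\big(\bar X,(\Omega^\bullet(\log D),d+\omega_\beta)\big).$$
If no $v_i\cdot\beta$ is an integer, this is the twisted de Rham cohomology of $X$, with or without compact supports. For rational $\beta$, its part of degree $i$ is then pure of weight $i$. Multiplication by $t^{-e}$ gives isomorphisms $A_e\colon H_\beta\to H_{\beta+e}$ for $e\in\mathbb Z^n$.

Let $M$ be the same cohomology over the field $K(\beta)$ of rational functions, and let $r=\dim M$. The $A_e$ give a semilinear action of $\mathbb Z^n$ on $M$. We fix a basis of $M$. A subspace $\Phi\subset M$ specializes to $\Phi_\beta\subset H_\beta$ off a hypersurface.

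The module $M$ is the Mellin transform of the $D$-module corresponding to $P_f$. By [LoS], the Mellin transform identifies holonomic $D$-modules modulo negligible ones with difference modules, and takes convolution to tensor product. So $M$ is semisimple with Tannaka group $G$, and $[k]_*$ corresponds to restricting the action to $k\mathbb Z^n$.

For a sublattice $\Lambda\subset\mathbb Z^n$ we use the following notation:

- $T_\Lambda\subset T$ is the common kernel of the characters in $\Lambda$;
- $\Phi^\Lambda$ is the largest $\Lambda$-stable subspace of $\Phi$;
- $E_\Lambda$ is the $K(\beta)$-span of the endomorphisms of $M$ commuting with $\Lambda$.

**Lemma 2.1.** *(1) For sufficiently divisible $k$, the Tannaka group of $[k]_*P_f$ is $G^\circ$. If $G$ is connected, then $\Phi^{k\mathbb Z^n}=\Phi^{\mathbb Z^n}$ for all $k\geq1$.*

*(2) The algebra $E_\Lambda$ is semisimple, and every $\Lambda$-stable subspace of $M$ is the kernel of an element of $E_\Lambda$. Moreover, $E_\Lambda$ is the Mellin transform of the largest summand of $P_f*P_f^\vee$ supported on $T_\Lambda$.*

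*Proof.* (1) (Compare [Po].) The functions on $G/G^\circ$ give an étale $\bar K(\beta)$-algebra with an action of $\mathbb Z^n$. Its branch locus is invariant under $\mathbb Z^n$, hence empty. The algebra is therefore split, and some $k\mathbb Z^n$ fixes its idempotents. So the group $G_k$ of $[k]_*P_f$ lies in $G^\circ$.

For any $k$, the formula
$$\operatorname{Hom}([k]_*R,[k]_*R')=\bigoplus_{\zeta^k=1}\operatorname{Hom}(\delta_\zeta*R,R')$$
shows that $G^\circ$ fixes every tensor fixed by $G_k$. As $G_k$ is reductive, it contains $G^\circ$.

(2) The $\Lambda$-socle of a simple difference module is $\mathbb Z^n$-stable. Hence $M$ is semisimple under $\Lambda$, which gives the first sentence.

A $D$-module supported on $T_\Lambda$ is generated by sections killed by all $t^e-1$ with $e\in\Lambda$. Conversely, suppose the Mellin transform of a simple module has a nonzero $\Lambda$-fixed vector. Clearing denominators gives a section killed by a power of each $t^e-1$, so the module is supported on $T_\Lambda$. ∎

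### 2.2. Hodge filtrations

For rational $\beta$, the Hodge filtration of $H_\beta$ is induced by the stupid filtration of
$$\Omega^\bullet(\log D)\Big(\sum_i\lfloor v_i\cdot\beta\rfloor D_i\Big)$$
[EV]. The hyperplanes $v_i\cdot\beta\in\mathbb Z$ cut $(0,1)^n$ into finitely many chambers. On each chamber, off a hypersurface, $F^jH_\beta$ is the specialization of a fixed subspace of $M$. We call $j$ a *jump* if $\mathrm{gr}_F^j\neq0$.

**Lemma 2.2.** *Embed $K$ in $\mathbb C$, and let $M'$ be a subquotient of the difference module $M_{\mathbb C}$. Suppose that one integer $j$ is the only jump of $M'_\beta$ for a dense set of rational $\beta\in(0,1)^n$. Then $M'$ is the Mellin transform of a punctual sheaf.*

*Proof.* As a complex Hodge module, $P_f$ is a sum of terms $Q\otimes W_Q$ with $Q$ simple and $W_Q$ constant ([De, 1.13], [Sa]). So let $Q$ be simple, not negligible and not punctual. It suffices to find, for any $j$, an open set of $\beta$ on which its cohomology has a jump other than $j$.

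First let $n=1$. Then $Q$ is the minimal extension of an irreducible polarized variation $\mathcal V$, with nontrivial monodromy at some point of $\mathbb G_m$. Let $a\le b$ be its extreme jumps and $\mathcal E=F^b\mathcal V$. Let $\mathcal E_\beta$ be the extension of $\mathcal E\otimes t^\beta$ to $\mathbb P^1$ with exponents in $(-1,0]$.

Sections of $\mathcal E_\beta\otimes\Omega^1$ are square integrable, so they inject into $F^{b+1}H^1$ [Zu]. The dimension of this space of sections is at least $\deg\mathcal E_\beta-\operatorname{rk}\mathcal E$. As $\beta$ runs over $(0,1)$, each exponent at $0$ or $\infty$ has mean $-1/2$. The lower bound therefore has mean
$$\operatorname{pardeg}\mathcal E+\sum_{x\in\mathbb G_m}\ \sum_{\alpha\text{ an exponent of }\mathcal E\text{ at }x}|\alpha|.$$

By the curvature formula [Si], $\operatorname{pardeg}\mathcal E\geq0$, with equality only if $\mathcal E$ is flat. In that case $\mathcal V=\mathcal E$ is unitary, so it has a nonzero exponent on $\mathbb G_m$. The mean is thus positive, and $b+1$ is a jump on some interval. By duality, $a$ is a jump on some interval. One of these two integers differs from $j$.

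For arbitrary $n$, choose a primitive character $t^e$ that is nonconstant on the support of $Q$. For general $\beta_0$, put $R={}^pH^0((t^e)_*(Q\otimes\mathcal L_{\beta_0}))$. It is lisse off a finite set $\Sigma$ independent of $\beta_0$.

Since $Q$ has no subobject supported over $\Sigma$, its general twisted cohomology injects into that of the complement of these fibres. Hence $R$ has no punctual subobject. The image in $R$ of the direct image with compact supports is pure, with negligible quotient. So that image has a simple summand which is neither punctual nor negligible.

The case $n=1$ now gives an interval on the line $\beta_0+\mathbb Re$ with a jump other than $j$. Hodge numbers are constant on chambers off a hypersurface, which $\beta_0$ may be chosen to avoid. This gives the required open set. ∎

### 2.3. The $p$-adic comparison

Fix $\iota\colon\bar K\to\overline{\mathbb Q}_p$. For a de Rham representation $V$ of an open subgroup of $G_K$, let $\mathbf D(V)$ be the $\iota$-component of $D_{\rm dR}(V)$. This is an exact tensor functor, strict for the filtrations. Through $D_{\rm pst}$, the space $\mathbf D(V)$ carries a Weil–Deligne representation.

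Let $(\beta_\nu)$ be generic. By the comparison theorem for Kummer covers [Be], $\mathbf D$ takes the $G_K$-conjugates of $H(P_f,\beta_\nu)$ to spaces $H_\beta\otimes\overline{\mathbb Q}_p$. Here $\beta$ runs over a set $\mathcal S_\nu\subset[0,1)^n$, which is the orbit of a unit multiple of $\beta_\nu$ under a subgroup of $(\mathbb Z/m)^*$ of bounded index.

Weyl's criterion and the bound for Gauss sums show that $\mathcal S_\nu$ becomes equidistributed in $[0,1)^n$. We say *almost all* $\beta\in\mathcal S_\nu$ for a proportion tending to $1$.

Let $E_\Lambda^{\text{ét}}\subset\operatorname{End}H(P_f,\beta_\nu)$ be the fibre of the summand in Lemma 2.1(2).

**Lemma 2.3.** *(1) For almost all $\beta\in\mathcal S_\nu$, the functor $\mathbf D$ takes the corresponding conjugate of $E_\Lambda^{\text{ét}}$ to the specialization of $E_\Lambda$. The representation $E^{\text{ét}}_{\mathbb Z^n}$ does not depend on $\beta_\nu$.*

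*(2) If $V$ is a nonzero de Rham representation of $G_{K'}$, pure of weight $i$, then the mean of its jumps over all embeddings $K'\to\overline{\mathbb Q}_p$ is $i/2$.*

*Proof.* (1) Let $g\colon X_2\to T$ be a smooth projective relative compactification of the map $(x,y)\mapsto f(x)/f(y)$ on $X\times X$. Twisted cohomology of $X\times X$ is the same with or without supports. So, up to Tate twist, it is canonically a summand of that of $X_2$.

By the decomposition theorem and generic vanishing, the algebra in question is, in either realization, the part of this summand that vanishes off $g^{-1}(T_\Lambda)$. Comparison isomorphisms respect this description. For $\Lambda=\mathbb Z^n$ the twist is trivial on $g^{-1}(T_\Lambda)$.

(2) The determinant of $V$ comes from an algebraic Hecke character of weight $i\dim V$; see [LV, §2]. ∎

## 3. Subrepresentations and the Hodge filtration

This section proves Proposition 3.1. We use Frobenius in §3.1 and §3.2, where the power of $p$ in the denominators is bounded. We use inertia in §3.3 and §3.4, where it is unbounded.

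A sequence of subrepresentations of $H(P_f,\beta_\nu)$, together with their conjugates, gives subspaces $\mathcal D_\beta\subset H_\beta\otimes\overline{\mathbb Q}_p$ for $\beta\in\mathcal S_\nu$. Their sum is stable under the Weil–Deligne group of the completion of $K$ at $\iota$.

**Proposition 3.1.** *Suppose that $G$ is connected and $(\beta_\nu)$ is generic. After passing to a subsequence, there is a nonzero sublattice $\Lambda\subset\mathbb Z^n$ with the following property. For every $\iota$, every subspace $\Phi\subset M$ and every sequence of subrepresentations, almost all $\beta\in\mathcal S_\nu$ satisfy*
$$\mathcal D_\beta\subset\Phi_\beta\ \Longrightarrow\ \mathcal D_\beta\subset\Phi^\Lambda_\beta .$$

We use the theorem of Furstenberg and Katznelson [FK] in two forms.

- If $J$ is large in terms of $\varepsilon,k,l$, every subset of $\{0,\dots,J-1\}^l$ of density at least $\varepsilon$ contains a grid $j_0+h\{0,\dots,k\}^l$ with $h\geq1$.
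- In a stationary process, an event of positive probability occurs at all the times $0,h,\dots,kh$ with positive probability, for some $h\geq1$.

### 3.1. Interpolation of Frobenius

Suppose the power of $p$ in the order of $\beta_\nu$ is bounded. Split $\mathcal S_\nu$ into boundedly many orbits on which the $p$-part is constant. Modulo $\mathbb Z^n$, the elements of such an orbit are $\gamma+\beta$, with $\gamma\in\mathbb Z[1/p]^n$ fixed and $\beta\in\mathbb Z_{(p)}^n\cap[0,1)^n$. This change of representatives replaces $\Phi$ by finitely many translates.

We rename $H_{\gamma+\beta}$ as $H_\beta$. Now $\mathcal S_\nu\subset\mathbb Z_p^n$, and it is still equidistributed in $[0,1)^n$.

For a suitable power $q$ of $p$, the map $\beta\mapsto\{q\beta\}$ permutes $\mathcal S_\nu$. Write $\beta_{(i)}$ for its $i$-th iterate, where $i\in\mathbb Z$. Since
$$\beta\equiv-\lfloor q^i\beta_{(-i)}\rfloor\pmod{q^i},$$
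the sets $\mathcal S_\nu$ are also equidistributed in $\mathbb Z_p^n$.

**Lemma 3.2.** *There are arbitrarily large finite extensions $L/\mathbb Q_p$, with residue field $\mathbb F_q$ and a Frobenius element $w$ in the Weil group, with the following property.*

*For each $\varepsilon>0$ there are a compact set $C\subset\mathbb Z_p^n$ and a continuous map $\Gamma\colon C\to\mathrm{GL}_r(L)$ such that, for large $\nu$, all but a proportion $\varepsilon$ of the $\beta\in\mathcal S_\nu$ satisfy two conditions: $\beta\in C$, and $w\colon H_\beta\to H_{q\beta}$ agrees with $\Gamma(\beta)$ up to a scalar on each isotypic component of inertia.*

*The same holds for each pair $(w^i,q^i)$ with $i\geq1$.*

*Proof.* Pass to the Kummer cover trivializing $\gamma$, and then to an alteration [dJ]. The spaces $H_\beta$ become direct summands, through maps rational in $\beta$. So we may assume that $\gamma=0$ and that $(\bar X,D)$ has a strictly semistable model $\mathcal X$ over $\mathcal O_L$. Let $\varpi$ be a uniformizer, and let $w$ fix a compatible system of its roots of order prime to $p$.

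*Step (i). A family of connections.* The $t_j$ are sections of the group of the log structure of the special fibre $\mathcal X_0$. On a divided power thickening, two lifts of $t_j$ differ by a factor $1+y$, and
$$(1+y)^{\beta_j}=\sum_k\beta_j(\beta_j-1)\cdots(\beta_j-k+1)\,y^{[k]}.$$
Thus $t^\beta$ is a log crystal, with $\beta$ a variable in the closed unit polydisc.

Take its log crystalline cohomology over the divided power disc with coordinate $z$ [HK]. This is a perfect complex that commutes with base change. On a small analytic disc, it gives a coherent family $\mathcal H_\beta$ of logarithmic connections.

There are horizontal Frobenius maps from the pullback of $\mathcal H_\beta$ under $z\mapsto z^q$ to $\mathcal H_{q\beta}$. For large $h$, the $h$-th Frobenius of $\mathcal X/p$ factors through $\mathcal X_0$. With $z_h=\varpi^{q^h}$, this gives
$$\kappa_h\colon\mathcal H_\beta|_{z=z_h}\to H_{q^h\beta}.$$
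All these maps are analytic in $\beta$.

Filter $\mathcal O_{\mathcal X_0}$ by the ideals of increasing unions of components. On the graded pieces the residue acts by integral linear forms in $\beta$, given by the orders of the $t_j$ along the components. So the eigenvalues of the residue $R(\beta)$ of $\mathcal H_\beta$ are among these forms.

*Step (ii). A formula for $w$.* Let $\beta$ have order $m$ prime to $p$. The normalization of $\mathcal X\otimes\mathcal O_L[\varpi^{1/m}]$ in the Kummer cover is log smooth of Cartier type. Away from $z=0$, its crystalline cohomology over the $z^{1/m}$-disc is the sum of the pullbacks of the $\mathcal H_\beta$.

By [HK] and [Be], $D_{\rm pst}$ is the space of multivalued horizontal sections of this connection. The Hyodo–Kato isomorphism is obtained by evaluating at $z_h$, with $\log\varpi=0$, and applying $\kappa_h$, after undoing $h$ iterates of Frobenius. Inertia acts through its action on $\varpi^{1/m}$.

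Write the horizontal sections as $\Pi(\beta,z)z^{-R(\beta)}$ with $\Pi(\beta,0)=1$. Identify $H_\beta$ with $\mathcal H_{\beta'}|_{z_h}$, where $\beta'=\beta_{(-h)}$, using $\kappa_h$ and a shift $A_e$. Then $w$ is the Frobenius map composed with
$$\Pi(\beta',z_h^q)\;z_h^{-(q-1)R_{\rm ss}(\beta')}\;\Pi(\beta',z_h)^{-1},$$
where $R_{\rm ss}$ is the semisimple part of $R$.

For large $\nu$, distinct linear forms take distinct values modulo $\mathbb Z$ on $\mathcal S_\nu$. So the middle factor is scalar on each isotypic component of inertia. Define $\Gamma$ by omitting it.

*Step (iii). Continuity.* Discard a small open neighbourhood of the nowhere dense analytic set where $\mathcal H$, modulo torsion, fails to be free along $z=0$. Suppose also that
$$v_p(\alpha(\beta')+l)\le Bl\qquad(l\geq1)\tag{3.1}$$
for every nonzero difference $\alpha$ of the linear forms above. Then
$$\sum_{l\le k}v_p(\alpha(\beta')+l)\le(B+1)k.$$
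The recursion for the $k$-th coefficient of $\Pi$ only inverts the operators $l+\operatorname{ad}R$ for $l\le k$. Hence $\Pi$ converges uniformly on a disc depending on $B$, and we choose $h$ so that $z_h$ lies inside it.

The map $\beta\mapsto\beta'$ is $p$-adically continuous. So $\Gamma$ is continuous on a compact set, after discarding small neighbourhoods of the loci where the maps above are singular.

*Step (iv). Condition (3.1) rarely fails.* Let $\|\alpha\|$ be the sum of the absolute values of the coefficients of $\alpha$. Call $\beta$ *special* if $v_p(\alpha(\beta)+l')\geq y$ for some integer $l'$ with $|l'|\le\|\alpha\|+1$. For $y$ large and then $\nu$ large, the special points have proportion at most $\varepsilon$.

Suppose $v_p(\alpha(\beta)+l)>Bl$, and write $q^i\beta_{(-i)}=\beta+d$. Then
$$\alpha(\beta_{(-i)})=\frac{\alpha(\beta)+l}{q^i}+\frac{\alpha(d)-l}{q^i}.$$
If $\log_ql\le i\le(Bl-y)/v_p(q)$, the last term is $p$-integral. It is therefore an integer of absolute value at most $\|\alpha\|+1$, and $\beta_{(-i)}$ is special.

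For large $B$, it follows that at least half of some initial segment of the backward orbit of $\beta$ is special. By the maximal ergodic inequality, such $\beta$ have proportion at most $2\varepsilon$. As $\varepsilon$ is arbitrary, this proves the assertion for $w$. For $w^i$, replace $L$ by its unramified extension of degree $i$. ∎

### 3.2. Proof of Proposition 3.1 in the bounded case

**Lemma 3.3.** *Let $\mu$ be a finite measure on the set of subspaces of $L^r$. There is a unique summable function $a\geq0$ on subspaces such that*
$$\mu\{\mathcal D\subset V\}=\sum_{V'\subset V}a(V')\quad\text{for all }V.$$
*The map $\mu\mapsto a$ is additive, and it is $1$-Lipschitz from the total variation norm to $\ell^1$.*

*Proof.* Proceed by induction on $\dim V$. Let $a(V)$ be the measure of the set of $\mathcal D\subset V$ that lie in no $V'\subsetneq V$ with $a(V')>0$. By induction these sets are disjoint up to null sets, which gives the formula. The formula determines $a$, so $a$ is additive in $\mu$. The Lipschitz bound follows from positivity and preservation of total mass. ∎

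We take $\Lambda=\mathbb Z^n$ and write $\Phi^\flat=\Phi^{\mathbb Z^n}$.

*Step (i). Passing to a quotient.* Let $E$ be the constant algebra $\mathbf D(E^{\text{ét}}_{\mathbb Z^n})$, and choose $L$ so that its inertia group acts trivially on $E$. After shrinking $C$, conjugation by $\Gamma(\beta)$ induces the fixed automorphism $w$ of $E$. Replace $w$ by a power, so that the group it generates in $\operatorname{Aut}E$ has connected Zariski closure.

Write $\Phi^\flat=\ker I$ for a left ideal $I\subset E$. Put
$$\Phi^{(i)}=\ker(w^iI),\qquad\Phi^0=\bigcap_i\Phi^{(i)}.$$
For each $h\geq1$, the ideal $\sum_{i=0}^{r^2}w^{hi}I$ is stable under $w^h$, hence under $w$. Therefore
$$\bigcap_{i=0}^{r^2}\Phi^{(hi)}=\Phi^0.\tag{3.2}$$

Replace $M$ by $M/\Phi^0$. Replace $\mathcal D_\beta$ by the smallest $L$-rational subspace containing its image, which preserves compatibility with $\Gamma$. It now suffices to show that $0\neq\mathcal D_\beta\subset\Phi_\beta$ holds for a proportion tending to zero.

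*Step (ii). A stationary process.* Choose $\beta\in\mathcal S_\nu$ uniformly, and consider the sequence $(\beta_{(i)},\mathcal D_{\beta_{(i)}})_{i\in\mathbb Z}$. Its terms lie in a compact space. Let $(\beta_{(i)},\mathcal D_i)$ be any limit in law. This process is stationary, and $\beta_{(0)}$ has Haar distribution.

The condition $0\neq\mathcal D\subset\Phi_\beta$ is closed away from a closed null set of $\beta$. So we must show that it has probability zero in the limit.

By Lemma 3.2, almost surely $\mathcal D_i\subset\Phi^{(j)}$ if and only if $\mathcal D_{i+1}\subset\Phi^{(j+1)}$. Multiple recurrence and (3.2) then show that $0\neq\mathcal D_0\subset\Phi^\flat$ has probability zero.

*Step (iii). Invariance under shifts.* Let $a_\beta$ be the function that Lemma 3.3 attaches to the conditional law of $\mathcal D_0$ given $\beta_{(0)}=\beta$. Fix $i\geq1$, put $J=q^i$, and write
$$\beta_{(i)}=J\beta_{(0)}-d,\qquad d\in\{0,\dots,J-1\}^n.$$
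The pair $(\beta_{(0)},d)$ and the point $\beta_{(i)}$ determine each other. In particular, $d$ is uniform and independent of $\beta_{(0)}$. For $V\subset H_{J\beta}$, put
$$b_{\beta,d}(V)=a_{J\beta-d}(A_{-d}V),\qquad\bar b_\beta=J^{-n}\sum_db_{\beta,d}.$$

Then $\bar b_\beta$ is attached to the conditional law of $A_{-d}^{-1}\mathcal D_i$ given $\beta_{(0)}=\beta$. By Lemma 3.2, this subspace equals $\Gamma(\beta_{(0)})\mathcal D_0$ with probability at least $1-\varepsilon$. Transport by $\Gamma$ does not change $\ell^2$-norms. Letting $\varepsilon\to0$, we obtain
$$\int\|\bar b_\beta\|_2^2\,d\beta=\int\|a_\beta\|_2^2\,d\beta=\int J^{-n}\sum_d\|b_{\beta,d}\|_2^2\,d\beta.$$
By strict convexity, $b_{\beta,d}=\bar b_\beta$ for all $d$ and almost every $\beta$.

*Step (iv). Conclusion.* Suppose that the event "$\mathcal D_i\subset\Phi$ and $\mathcal D_i\not\subset\Phi^\flat$" has probability $c>0$. By stationarity, $c$ does not depend on $i$.

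By Step (iii), for a set of $\beta$ of positive measure there is a subspace $V\not\subset\Phi^\flat_{J\beta}$ such that $A_{-d}V\subset\Phi_{J\beta-d}$ for a proportion at least $c/2$ of the $d$. For large $J$, these $d$ contain a grid $d_0+h\{0,\dots,r\}^n$.

A descending chain of subspaces of $M$ has at most $r$ strict steps. So the translates of $\Phi$ by $h\{0,\dots,r\}^n$ have intersection $\Phi^{h\mathbb Z^n}$, which equals $\Phi^\flat$ by Lemma 2.1. Off a null set of $\beta$, this gives $V\subset\Phi^\flat_{J\beta}$, a contradiction. ∎

### 3.3. A zero estimate

Write $|\cdot|_\rho$ for the Gauss norm of radius $\rho$. We use the following theorem of Dwork and Robba [DR]. Let $\mathcal G$ be an $s$-dimensional space of analytic functions on $|u|\le\rho$, with Wronskian $W$. Define $G_{kj}$ by
$$\frac{g^{(k)}}{k!}=\sum_{j<s}G_{kj}\frac{g^{(j)}}{j!}\qquad(g\in\mathcal G).$$
Then $|G_{kj}|_\rho\le k^s\rho^{j-k}$ for $k\geq s$. By Cramer's rule, $WG_{kj}$ is analytic.

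**Lemma 3.4.** *Fix distinct $x_1,\dots,x_l\in\overline{\mathbb Q}_p^*$ and integers $r,z$. The following holds for all large $R$, over any complete extension field.*

*Let $\mathcal G_1,\dots,\mathcal G_l$ be spaces of analytic functions on $|u|\le R$, of total dimension $s\le r$. Let $\Delta=\det(x_i^jg(u+j))$, where $0\le j<s$ and $g$ runs over bases of the $\mathcal G_i$. Then $\Delta\neq0$. If $\Delta$ has at most $z$ zeros, then every nonzero $g\in\mathcal G_i$ has at most $4(z+r)$ zeros in $|u|\le R^{1/4}$.*

*Proof.* For $g\in\mathcal G_i$, the Dwork–Robba bound gives
$$g(u+j)=\sum_{k<\dim\mathcal G_i}\big(j^k+O(1/\rho)\big)\frac{g^{(k)}(u)}{k!}$$
in the norm $|\cdot|_\rho$, with coefficients independent of $g$. Hence
$$\Delta=(c+O(1/\rho))\prod_i W_i,$$
where $c\neq0$ is a confluent Vandermonde determinant. So $\Delta\ne0$, and each $W_i$ has at most $z$ zeros in $|u|<R$.

It follows that $|W_i|_R\le R^z|W_i|_1$, and therefore $|G_{kj}|_1\le k^rR^{z+r-k}$. The $k$-th Taylor coefficient of $g$ is thus at most $k^rR^{z+r-k}|g|_1$ in absolute value, for $k\geq1$. Consequently
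$$|g|_{R^{1/2}}\le R^{z+r}|g|_1.$$
Each zero in $|u|\le R^{1/4}$ contributes a factor at least $R^{1/4}$ to $|g|_{R^{1/2}}/|g|_1$. ∎

### 3.4. Proof of Proposition 3.1 in the unbounded case

Let $p^k$, with $k=k_\nu\to\infty$, be the $p$-part of the order of $\beta_\nu$. Pass to a subsequence on which $p^k\beta_\nu$ converges to a primitive $b\in\mathbb Z_p^n$. Then $p^k\beta$ approaches $\mathbb Z_p^*b$ uniformly for $\beta\in\mathcal S_\nu$. Let $\Lambda_1$ be the smallest saturated sublattice with $b\in\Lambda_1\otimes\mathbb Z_p$.

Let $Z\subset\bar X$ be the zero locus of the logarithmic form $\omega_b$. If $D_i$ meets $Z$, then $v_i\cdot b=0$, so $v_i$ kills $\Lambda_1$. Thus each $t^e$ with $e\in\Lambda_1$ is a unit near $Z$. Since $Z$ is proper, $t^e$ takes finitely many values on it.

Choose a multiple $\Lambda$ of $\Lambda_1$ such that the finitely many points $x\in\operatorname{Hom}(\Lambda,\overline{\mathbb Q}_p^*)$ obtained from $Z$ have no nontrivial torsion ratios. Let $e_1,\dots,e_l$ be a basis of $\Lambda$. We write $x_i=x(e_i)$ and $u=\sum u_ie_i$.

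*Step (i). Localization.* Fix $R$. Choose strict quasi-compact neighbourhoods $V\Subset V'$ of $Z$, defined over a finite extension of $\mathbb Q_p$. Take them to be disjoint unions of pieces indexed by $x$, on which $|t^{e_i}/x_i-1|\le|p|^2/R$.

We claim that, for large $\nu$, restriction from $\bar X$ to $V$ or $V'$ is a quasi-isomorphism for $d+\omega_{\beta+u}$ over the polydisc $|u|\le R$. By Mayer–Vietoris, it suffices to prove acyclicity on finitely many affinoids disjoint from $Z$.

On such an affinoid, choose a logarithmic vector field $\xi$ with $\omega_b(\xi)=1$. By Cartan's formula, $\mathrm{Lie}_\xi+\omega_{\beta+u}(\xi)$ is null-homotopic. Its first term is a fixed bounded operator. Its second is a constant of absolute value $p^k$ times a function close to $1$. So the sum is invertible for large $\nu$, which proves the claim.

We obtain a decomposition $H_\beta=\bigoplus_xH_{\beta,x}$. Multiplication by $\exp(-\sum u_i\log(t^{e_i}/x_i))$ gives isomorphisms
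$$m_u\colon H_\beta\to H_{\beta+u},$$
analytic in $u$. On $H_{\beta,x}$ they satisfy
$$m_{u+e}=x(e)A_em_u\qquad(e\in\Lambda).\tag{3.3}$$

*Step (ii). Bounded degree.* Let $\phi$ be a linear form on $M$ vanishing on $\Phi$. Clear denominators so that it comes from a map of complexes over $K[\beta]$. For $v\in H_{\beta,x}$, put $g_v(u)=\phi(m_uv)$.

We claim that, after discarding an arbitrarily small neighbourhood of a hypersurface in $[0,1]^n$, there is a constant $d$ independent of $R$ with the following property. On any fixed polydisc, each $g_v$ is a polynomial of degree at most $d$, up to a relative error that tends to $0$ uniformly as $R\to\infty$.

Fix $i$, and take a relation of minimal order
$$\sum_{j=0}^sc_j(\beta)\,\phi(\beta+je_i)A_{je_i}(\beta)=0$$
with polynomial coefficients. Regard the $g_v$ as functions of $u_i$, over the completed field of the other variables with the Gauss norm of radius $R^{1/4}$. Group them into spaces according to the value of $x_i$.

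By (3.3), the expressions $x_i^{-u_i}g_v$ solve this recurrence. The total dimension of the spaces is at most $s$, because the determinant $\Delta$ of Lemma 3.4 is nonzero. It is at least $s$, because the first $s$ shifts of $\phi$ are independent off a hypersurface. Hence $\Delta(u_i+1)/\Delta(u_i)$ is a constant multiple of $c_0/c_s$.

The zeros of $\Delta$ therefore lie in strings of step $1$ joining roots of $c_0c_s$. Their number is bounded in terms of $\deg(c_0c_s)$ and the largest integer difference between two such roots.

By specializing a resultant, any such difference also occurs between roots of $(c_0c_s)(\beta+u_ie_i)\in K[u_i]$. The complex roots of this polynomial are bounded when $\beta\in[0,1]^n$ stays away from the zeros of its leading coefficient. So the number of zeros of $\Delta$ is bounded independently of $R$ and $\nu$.

Lemma 3.4 now bounds the degree in $u_i$ of the monomials that dominate $g_v$ at polyradius $R^{1/4}$. Doing this for every $i$ proves the claim.

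*Step (iii). Inertia.* For $c\geq1$, let $U_c$ be the cyclic subgroup of $\Lambda_1\otimes\mathbb R/\Lambda_1$ generated by the $p$-adic fractional part of $b/p^c$. No nonzero integral linear form on $\Lambda_1$ kills $b$, so $U_c$ becomes dense as $c\to\infty$. For large $c$ it therefore contains the classes of a basis $\eta_1,\dots,\eta_l$ of $\Lambda\otimes\mathbb Q$ of arbitrarily small real norm.

We use the following property of Hyodo–Kato cohomology ([CN1, Theorem 1.1], [CN2]). For a quasi-compact smooth dagger variety over a finite extension $L/\mathbb Q_p$, the inertia group of $L$ acts linearly on de Rham cohomology over $\mathbb C_p$. This action is functorial and multiplicative. For a proper variety it is the action on $D_{\rm pst}$, and so it has finite image.

Let $Y\to\bar X$ be a smooth Kawamata cover dominating the Kummer cover of level $m$. Our character is nontrivial on the inertia group of each $D_i$, so the boundary strata do not contribute to its isotypic part. Thus $H_\beta$ is a summand of $H_{\rm dR}(Y)$, and the same description holds over the dagger space $V^\dagger$. By Step (i), $H_\beta$ injects into $H_{\rm dR}(Y|_{V^\dagger})$.

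There $m_{\eta_i}$ is multiplication by $t^{\eta_i}$ times the exponential of Step (i). This product is a locally constant function, and some power of it is constant on each piece of $V$. Choose $L$, independently of $\nu$, to contain its values and to define the pieces. Then the inertia group of $L$ preserves the decomposition by $x$ and commutes with $m_{\eta_i}$.

For large $k$, this inertia group contains an element $\sigma$ with cyclotomic character $1+p^{k-c}$. Given $\beta$, suitable powers $\sigma_i$ of $\sigma$ translate $\beta+U_c$ by $\eta_i$. The operators
$$\theta_i=m_{\eta_i}^{-1}\sigma_i$$
on $H_\beta$ commute and are semisimple. On $H_{\beta,x}$, their eigenvalues are roots of unity times a fixed determination of $x(\eta_i)^{-1}$. For $j\in\mathbb N^l$ and $\eta(j)=\sum j_i\eta_i$, we have
$$\mathcal D_{\beta+\eta(j)}=m_{\eta(j)}\theta^j\mathcal D_\beta.\tag{3.4}$$

*Step (iv). Conclusion.* Suppose the implication in Proposition 3.1 fails for a proportion at least $\varepsilon$, for infinitely many $\nu$. Discard a small neighbourhood of the boundary of the cube and of the hypersurfaces above. We then make choices in this order:

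1. the constant $d$ of Step (ii), for a basis of the forms $\phi$;
2. an integer $J$, large for the Furstenberg–Katznelson theorem;
3. $c$ and the $\eta_i$, with $J\eta_i$ small;
4. a large radius $R$;
5. a large index $\nu$.

The set $\mathcal S_\nu$ is invariant under $U_c$. By averaging and [FK], there are $\beta$ and $h\le J$ such that the implication fails at all the points $\beta+h\eta(j)$ with $0\le j_i<r(d+1)$.

Let $v\in\mathcal D_\beta$, and write $v=\sum_yv_y$ as a sum of joint eigenvectors of the $\theta_i^h$ with distinct eigenvalues $y=(y_1,\dots,y_l)$. Each $v_y$ lies in a single $H_{\beta,x}$, by the choice of $\Lambda$. By (3.4),
$$\sum_yy^j\,g_{v_y}(h\eta(j))=0\qquad(0\le j_i<r(d+1)).$$

The coordinates $y_i$ lie in finitely many fixed cosets of the group of roots of unity, and such a set is uniformly discrete. Confluent Vandermonde determinants, applied one variable at a time, therefore give $c_0>0$, independent of $R$ and $\nu$, such that
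$$\max_j\Big|\sum_yy^jP_y(j)\Big|\geq c_0\max_y\|P_y\|$$
for all polynomials $P_y$ of degree at most $d$.

For large $R$, Step (ii) now forces every $g_{v_y}$ to vanish. By (3.3), $\phi(A_ev)=0$ for all $e\in\Lambda$ and all $\phi$. So $v\in\Phi^\Lambda_\beta$, and the implication holds at $\beta$. This is a contradiction. ∎

## 4. Proofs of the theorems

In §4.1 we reduce large image to a statement about stable lines. Theorem 1.3 is proved in §4.2 and its consequences in §4.3.

### 4.1. Stable lines

A reduction of the following kind also appears in [LS].

**Lemma 4.1.** *For each $r$ there is $d_0$ with the following property. Let $\dim V=r$, and let $\mathsf G\subset\mathrm{GL}(V)$ be a closed subgroup normalizing a connected semisimple group $S$. If $S$ fixes every $\mathsf G$-stable line in $V^{\otimes d}$ for $d\le d_0$, then $S\subset\mathsf G$.*

*Proof.* Use top exterior powers and the isomorphism $V^\vee\cong\bigwedge^{r-1}V\otimes\det^{-1}$. For large $d_0$, the group $S$ then preserves every $\mathsf G$-stable subspace of the boundedly many tensor spaces used below.

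In particular, $S$ normalizes $\operatorname{Lie}\mathsf G$. Let $\mathfrak s'$ be the ideal of $\operatorname{Lie}S$ complementary to $\operatorname{Lie}S\cap\operatorname{Lie}\mathsf G$. It commutes with $\operatorname{Lie}\mathsf G$, so $\mathsf G$ acts on it through a finite group $F$.

By Jordan's theorem, $F$ has a normal abelian subgroup $F_0$ of bounded index. The span of $F_0$ is a commutative semisimple algebra normalized by the connected group $S$, hence centralized by it. An automorphism of $\mathfrak s'$ commuting with all inner automorphisms is trivial. So $F_0=1$, and $|F|$ is bounded.

If $0\neq v\in\mathfrak s'$, then $\prod_{g\in F}gv$ spans a $\mathsf G$-stable line in $\operatorname{Sym}^{|F|}\mathfrak s'$. By unique factorization, $S$ preserves the line of $v$, which is impossible. Hence $\mathfrak s'=0$. ∎

### 4.2. Proof of Theorem 1.3

We argue by induction on $n$, the case $n=0$ being trivial. It suffices to treat $P=P_f$.

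*Step (i). Reduction to a line.* The convolution power $P_f^{*d}$ is a Galois-equivariant summand of $P_{f_d}$, where $f_d$ is a smooth projective relative compactification of the product map $X^d\to T$. By Lemma 4.1, it therefore suffices to show, for every $f$, that $S_\beta$ fixes all Galois-stable lines in $H(P_f,\beta)$ for general $\beta$.

Suppose instead that $(\beta_\nu)$ is generic and that $\ell_\nu$ is a stable line not fixed by $S_{\beta_\nu}$. By Lemma 2.1 we may assume that $G$ is connected. After enlarging $K$, projecting, and passing to a subsequence, we may also assume that
$$\ell_\nu\subset V_\nu=H(Q,\beta_\nu),$$
where $Q$ is a fixed isotypic component of one ${}^pH^i(Rf_*\overline{\mathbb Q}_p)$. Let $\Lambda\neq0$ be given by Proposition 3.1.

*Step (ii). Averaging the jumps.* Let $B_\nu\subset V_\nu$ be the common kernel of the elements of $E_\Lambda^{\text{ét}}$ that kill $\ell_\nu$. It is a subrepresentation containing $\ell_\nu$.

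Apply Proposition 3.1 to each of the finitely many subspaces $\Phi$ that give a step of the Hodge filtration on a chamber. For almost all conjugates, if $\mathbf D(\ell_\nu)\subset\Phi_\beta$, then $\mathbf D(\ell_\nu)\subset\Phi_\beta^\Lambda$. By Lemmas 2.1(2) and 2.3(1), this implies $\mathbf D(B_\nu)\subset\Phi^\Lambda_\beta$. So, for almost all conjugates, the jump of $\mathbf D(\ell_\nu)$ is at most every jump of $\mathbf D(B_\nu)$.

The jumps are bounded integers, and both representations have mean jump $i/2$ by Lemma 2.3(2). Hence $\mathbf D(B_\nu)$ has a single jump for almost all conjugates.

*Step (iii). The support of $Q*Q^\vee$.* Fix $\iota$. Let $M_Q$ be the summand of $M$ corresponding to $Q$ under $\mathbf D$, and let $\mathcal E=E_\Lambda\cap\operatorname{End}M_Q$.

The centre of the semisimple algebra $\mathcal E$ is fixed by the connected group $G$. It therefore lies in $E_{\mathbb Z^n}$, and it commutes with $E_{\mathbb Z^n}\cap\operatorname{End}M_Q$. As $Q$ is isotypic, the centre consists of scalars. So the commutant $\mathcal C$ of $\mathcal E$ in $\operatorname{End}M_Q$ is central simple.

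The algebra $\mathcal C_\beta$ preserves $\mathbf D(B_\nu)$, so it acts faithfully on it. This action comes from a map of Galois representations, and is therefore strict for the filtrations. By Step (ii), $0$ is the only jump of $\mathcal C_\beta$ for almost all $\beta\in\mathcal S_\nu$.

Apply Lemma 2.2 to the map $X_2\to T$ of Lemma 2.3. It shows that $\mathcal C$ comes from a punctual sheaf, so $S$ acts trivially on $\mathcal C$. The centre of $G$ acts on $M_Q$ by scalars, so all of $G$ fixes $\mathcal C$. Thus $\mathcal C\subset\mathcal E$, and $\mathcal C$ consists of scalars.

By the double centralizer theorem, $\mathcal E=\operatorname{End}M_Q$. By Lemmas 2.1(2) and 2.3(1), $Q*Q^\vee$ is supported on $T_\Lambda$, modulo negligible objects.

*Step (iv). Induction.* After pushing forward by a power map, we may assume that the support lies in the proper subtorus $T'=T_\Lambda^\circ$. Let $Q'$ be the $(\dim V_\nu-1)$-st convolution power of $Q*Q^\vee$.

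Up to Tate twist, $Q'$ is a summand of some $P_g$ and is supported on $T'$. By purity, it embeds in $P_{g'}$, where $g'$ is the map to $T'$ from a resolution of $g^{-1}(T')$. Indeed, the spectral sequence of a smooth hypercover shows that pullback to the resolution kills only lower weights. So $Q'$ is geometric on $T'$.

The top exterior power of $\operatorname{Hom}(V_\nu/\ell_\nu,\ell_\nu)$ is a line in $H(Q',\beta_\nu)$. It is stable under $G_{K(\mu_m)}$ but not under $S_{\beta_\nu}$.

On the other hand, the restrictions of the characters to $T'$ form a generic sequence. By induction, the Galois image on $H(Q',\beta_\nu)$, taken over the cyclotomic field of the restricted character, has Zariski closure containing the image of $S_{\beta_\nu}$. The same then holds for the commutator subgroup of that Galois group, which lies in $G_{K(\mu_m)}$. This is a contradiction. ∎

### 4.3. Consequences

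*Proof of Corollary 1.4.* Each quotient of the filtration is geometrically isotypic, say $Q\otimes W$ with $Q$ simple. If $Q$ is negligible, its cohomology vanishes for general $\beta$. Otherwise $S_\beta$ acts irreducibly on $H(Q,\beta)$, because $G$ is connected.

By Theorem 1.3, a subspace stable under an open subgroup has the form $H(Q,\beta)\otimes W'$. Its annihilator in $\operatorname{End}(Q\otimes W)$ is stable under that subgroup, and so is the subobject $Q\otimes W'$. Hence $W'=0$ or $W'=W$. ∎

*Proof of Theorem 1.2.* By homogeneity, $Y_x$ is isomorphic to an open subset of $T/\mathbb G_m$, so it is smooth and irreducible. A translation preserving $Y_x$ must satisfy $t^{a_j}=1$ for all $j$, and is therefore trivial. Thus $[k]_*\overline{\mathbb Q}_{p,Y_x}[n-1]$ is simple for every $k$. Apply Lemma 2.1 and Corollary 1.4. ∎

*Proof of Theorem 1.5.* (1) We may assume that $G$ is connected and that $P=Q\otimes W$, with $Q$ simple, not negligible and not punctual. By Theorem 1.3, $S_\beta$ fixes every Tate class. So there are no nonzero Tate classes unless $\dim H(Q,\beta)=1$.

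In that case $\operatorname{End}H(P,\beta)=\operatorname{End}P$, and the projective Galois action does not depend on $\beta$. The space of Tate classes, if nonzero, is maximal among subspaces on which some open subgroup acts by scalars. There are finitely many such subspaces. After enlarging $K$, each is $H(P',\beta)$ for a fixed geometric subobject $P'\subset P$.

Suppose $H(P',\beta_\nu)$ consists of Tate classes along a generic sequence. Then so do its conjugates. The subquotient of $M$ corresponding to $P'$ therefore has one constant jump on the sets $\mathcal S_\nu$, and it is punctual by Lemma 2.2. Being punctual means vanishing off finitely many fibres, which comparison isomorphisms respect. So $P'$ is punctual, a contradiction.

(2) Tate classes lie in the part of weight $2i$. For general $\beta$, this part is the image of the cohomology of a smooth projective relative compactification of $f$. It is therefore $H(P,\beta)$ for a geometric $P$.

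On the punctual part of $P$, twisting by $\mathcal L_\beta$ changes the Galois action only by characters of finite order. By (1), $\tau$ is constant for general $\beta$.

The remaining $\beta$ form finitely many proper torsion cosets. On a coset $\beta_0+\Lambda\otimes\mathbb Q$, repeat the argument for the map $X\to\operatorname{Hom}(\Lambda,\mathbb G_m)$ with coefficients $f^*\mathcal L_{\beta_0}$. These coefficients are a summand of the direct image of the constant sheaf from a Kummer cover, so the resulting perverse sheaf is again geometric. Induction on the dimension of the coset finishes the proof. ∎

**Example 4.2.** The exceptional set can be larger than the resonant set. Consider Gauss's equation at the point $-1$. It corresponds to
$$X=\mathbb P^1\setminus\{0,\pm1,\infty\},\qquad f(u)=(u,1-u,1+u).$$
By Corollary 1.4, the two-dimensional representation $H^1(X_{\bar K},f^*\mathcal L_\beta)$ is irreducible under every open subgroup for general $\beta$. If $\beta_2=\beta_3$, the local system is a pullback under $u\mapsto u^2$, and the representation splits into two lines under an open subgroup. The condition $\beta_2=\beta_3$ is not a resonance.
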